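# Assortative mixing and optimal attacks on networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assortative networks are widely believed to be harder to break apart than neutral or disassortative ones, but the evidence mostly concerns particular families of networks and attacks that select vertices by degree. We call one mixing pattern more assortative than another if it gives at least as large a correlation across edges for every nonnegative function of degree that vanishes on leaves. For random graphs with any degree distribution of finite mean, we prove that the more assortative network retains at least as many independent cycles after an optimal attack, to leading order, whatever the attacker's budget or costs. It also requires at least as many vertex removals to destroy its giant component. For networks without leaves, our condition is necessary as well as sufficient for the comparison to hold under all attacks. The usual assortativity coefficient gives no such guarantee, even when it is arbitrarily close to 1.

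---

The resilience of a network to the loss of vertices depends both on its degrees and on which degrees are joined to which. Newman [1] introduced the assortativity coefficient $r$ and a random graph model with prescribed degree correlations. For one family of examples he found that assortative networks percolate more easily and better withstand removal of their hubs, although their giant component is smaller at high density. The threshold of the model is now known to be set by the leading eigenvalue of a branching matrix [2,3], and a bound on that eigenvalue shows that $r>0$ lowers the threshold for uniform random removal [3]. Numerical optimization [4] and analysis of degree-based attacks [5] point to strongly assortative "onion" networks as the most robust.

Two questions remain, however. First, the threshold is not monotone in $r$ [6], so it is unclear in what sense more assortativity should mean more robustness. Second, an attacker who knows the whole network can do better than removing hubs. Finding the smallest set of vertices whose removal destroys the giant component is the NP-hard dismantling problem. It has been studied in depth on uncorrelated random graphs [7–9], but we know of no theorem on how its solution depends on degree correlations.

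In this paper we address both questions. We give a condition under which one mixing pattern is at least as robust as another against every attack, including the optimal one, and we show that without leaves the condition cannot be weakened. Our main tool is the interpolation method [10,11]. The closest work is that of Salez [12], who compared a configuration model with two disjoint smaller ones, for graph parameters whose response to an added edge is a semidefinite kernel. The number of components and the independence number are examples. We show that the outcome of an optimal attack has such a kernel, extend the comparison to general pairs of mixing patterns, and prove a converse.

Take $N$ vertices with given degrees, carrying $2M$ half-edges or *stubs* in all, with $2M/N\to z\in(0,\infty)$. A vertex of degree $k+1$ and its stubs are said to have *class* $k$, so that leaves have class 0. Let $m_{jk}$ prescribe the number of class-$j$ stubs paired with class-$k$ stubs. We assume that
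$$
m_{jk}/2M\to e_{jk},\qquad \sum_{jk}e_{jk}=1 .
$$
The convergence then holds also in $\ell^1$. As in Ref. [1] we write $q_k=\sum_j e_{jk}$, and the fraction of vertices of degree $k+1$ tends to $p_{k+1}=zq_k/(k+1)$. Classes with $q_k=0$ hold $o(N)$ stubs in total and are omitted from formulas involving $e$.

The network $G$ is a uniformly random pairing with the counts $m_{jk}$ or, if simple realizations exist, a uniformly random simple one. Our results hold for both ensembles. A second network $G'$ has the same vertices and degrees, with counts $m'$ and limit $e'$. We write "whp" for "with probability tending to 1."

We say that $e$ is *more assortative* than $e'$, written $e\succeq e'$, if
$$
\sum_{jk}(e_{jk}-e'_{jk})\,x_jx_k\ \ge\ 0
\quad\text{for all bounded } x\ge0 \text{ with } x_0=0. \tag{1}
$$
When $q_k$ has finite variance $\sigma^2>0$, taking $x_k\uparrow k$ gives $r\ge r'$. If only two degrees occur, (1) is equivalent to $r\ge r'$.

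Condition (1) holds whenever $e-e'$ is positive semidefinite. If $q_0=0$ the two conditions coincide, because the rows of $e-e'$ sum to zero and we may add any constant to $x$. The semidefinite order is familiar from the comparison of reversible Markov chains [13].

Many natural patterns are comparable in this order.

- The perfectly assortative pattern $q_k\delta_{jk}$ lies above every $e$, since the left side of (1) is then $\frac12\sum e_{jk}(x_j-x_k)^2$.
- The patterns $(1-r)q_jq_k+rq_k\delta_{jk}$ increase with $r\in[0,1]$.
- Any positive semidefinite $e$ lies above the neutral pattern $q_jq_k$, by the Cauchy–Schwarz inequality. This includes the assortative example of Ref. [1], where $e_{jk}\propto a^{j+k}\binom{j+k}{j}=\sum_l a^j\binom jl\,a^k\binom kl$.

An *attack* is a set $A$ of stubs. It destroys every edge containing one of them and leaves a graph $G\setminus A$. We measure what survives by the number of independent cycles, or cycle rank,
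$$
\nu=\text{edges}-\text{vertices}+\text{components}.
$$
This is the right quantity for dismantling. We will see that a subgraph with $\nu$ of order $N$ must contain a giant component, while one with $\nu=o(N)$ can be shattered by $o(N)$ further removals.

Let $c(A)\in[0,\infty]$ be any cost function that is not identically infinite and does not depend on the pairing. The attacker sees the whole graph and achieves
$$
f_c(G)=\min_A\,\bigl[c(A)+\nu(G\setminus A)\bigr]. \tag{2}
$$
Table I lists some cases.

| Attacks with finite cost | Cost | Meaning of $f_c$ |
|---|---|---|
| One fixed set $A$ | 0 | Cycle rank after the given damage |
| Removal of any vertex set within a budget | 0 | Least cycle rank achievable with that budget |
| Removal of any vertex set $U$ | Size of $U$ | Decycling number |

*Table I. Examples of Eq. (2). Removing a vertex means attacking all its stubs. Random site or bond failures can be added to any row by making a random set of stubs free to attack.*

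Let $D_L(G)$ be the least number of vertices whose removal leaves no component with more than $L$ vertices. Our principal results are the following.

**(I)** *If $e\succeq e'$, then for every $\eta>0$, whp*
$$
f_c(G)\ \ge\ f_c(G')-\eta N .
$$
*The probability of failure tends to zero uniformly in $c$.*

**(II)** *If $e\succeq e'$, then for every $\eta>0$ there is an $\epsilon>0$ such that, with $L=\lceil3/\eta\rceil$, whp*
$$
D_{\epsilon N}(G)\ \ge\ D_L(G')-\eta N .
$$

**(III)** *Suppose that $q_0=0$ and that $e\succeq e'$ fails. Then there are numbers $\phi_k\in[0,1]$ with the following property. If a fraction $\phi_k$ of the vertices of each class is retained, chosen without regard to the edges, then whp both the cycle rank and the largest component are of order $N$ in $G'$, and both are $o(N)$ in $G$.*

Result (II) says that merely reducing $G$ to pieces of small linear size costs at least as much, up to $\eta N$, as reducing $G'$ to pieces of bounded size. Results (I) and (III) together show that, without leaves, (1) is exactly the condition for one pattern to be at least as robust as another under all attacks.

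We begin the proof of (I) by finding how $f=f_c$ responds to one new edge. Equation (2) also makes sense for a partial pairing $P$, in which some stubs are left free. For distinct free stubs $a,b$, put $\Delta(a,b)=f(P+ab)-f(P)$. Let
$$
g(A)=c(A)+\nu(P\setminus A)-f(P)\ \ge 0
$$
be the amount by which the attack $A$ falls short of optimal.

Say that $A$ *links* $a$ and $b$ if neither lies in $A$ and their vertices are connected in $P\setminus A$. The edge $ab$ raises $\nu(P\setminus A)$ by one if $A$ links them, and leaves it unchanged otherwise. Since some attack has $g=0$, it follows that $\Delta(a,b)=\min(1,g^*)$, where $g^*$ is the least value of $g$ among attacks that do not link $a$ and $b$. If there are no such attacks, $g^*=\infty$.

For $0<t<1$, write $a\sim_t b$ if every attack with $g(A)<t$ links $a$ and $b$. This is the same as $g^*\ge t$. The relation is symmetric and transitive, because linking is so for each $A$. It therefore groups some of the free stubs into disjoint blocks. Let $\mathcal C_t$ be the set of blocks with at least two members. Then
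$$
\Delta(a,b)=\int_0^1\sum_{C\in\mathcal C_t}\mathbf 1[a\in C]\,\mathbf 1[b\in C]\,dt . \tag{3}
$$
A leaf whose stub is free is isolated, so its stub lies in no such block.

Suppose class $k$ has $R_k\ge2$ free stubs, of which a fraction $x^C_k$ lie in $C$. Averaging (3) over distinct free stubs of classes $j$ and $k$ gives
$$
\Delta_{jk}=\int_0^1\sum_{C\in\mathcal C_t}\Bigl[x^C_jx^C_k-\delta_{jk}\frac{x^C_k(1-x^C_k)}{R_k-1}\Bigr]dt .
$$
Each vector $x^C$ is nonnegative and vanishes on leaves, and $\sum_Cx^C_k\le1$. Hence, if $K$ is a finite set of classes each having at least $R\ge2$ free stubs, condition (1) implies
$$
\sum_{j,k\in K}(e_{jk}-e'_{jk})\,\Delta_{jk}\ \ge\ -\frac1{R-1}. \tag{4}
$$
So an edge drawn from $e$ hinders the attacker at least as much on average as one drawn from $e'$, up to a small error, whatever the rest of the network looks like. We never need to know the optimal attack itself.

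Next we exchange the edges of one pattern for those of the other, one at a time. Subtracting a constant from $c$, we may assume $0\le f\le M$. For a matrix of counts $\mu$ that uses no more stubs than are available, let $F(\mu)$ be the mean of $f$ over all partial pairings with those counts. Set $F(\mu)=0$ for other matrices.

Permutations of the stubs within classes act transitively on the partial pairings with given counts. Adding a uniformly random free pair of prescribed classes to a uniform partial pairing therefore gives another uniform partial pairing. Since $0\le\Delta\le1$, comparing two realizable matrices with their entrywise minimum yields
$$
|F(\mu)-F(\tilde\mu)|\le\tfrac12\sum_{jk}|\mu_{jk}-\tilde\mu_{jk}| . \tag{5}
$$

Fix a small $\eta>0$ and a finite set $K$ of classes with $q_k>0$ and $\sum_{k\in K}q_k\ge1-\eta$. Draw $T=\lfloor(1-\eta)M\rfloor$ independent pairs of classes, the first $s$ from $e$ and the rest from $e'$. Discard pairs not in $K\times K$. Let $\mu$ be the counts obtained by treating each remaining pair as an edge, and let $\Phi_s$ be the mean of $F(\mu)$.

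To compare $\Phi_s$ with $\Phi_{s-1}$, condition on all draws except the $s$th. Both patterns have marginal $q$, so these draws use on average at most $2(1-\eta)Mq_k$ of the $(2+o(1))Mq_k$ stubs of class $k$. By Hoeffding's inequality, they leave at least $\eta Mq_k$ free stubs in every class $k\in K$, except with exponentially small probability.

Outside that exceptional event, changing the law of the $s$th draw from $e'$ to $e$ changes the conditional mean of $F$ by an average of the left side of (4). Thus $\Phi_s-\Phi_{s-1}\ge-O(1/N)$, and summing over $s$ gives $\Phi_T\ge\Phi_0-O(1)$.

When $s=T$, the matrix $\mu$ has mean $2Te_{jk}$ on $K\times K$ and fluctuations of order $\sqrt N$. Also $\sum_{j,k\in K}e_{jk}\ge1-2\eta$. Equation (5) then gives $|\Phi_T-F(m)|\le3\eta M+o(N)$, and the same bound holds for $|\Phi_0-F(m')|$. As $\eta$ is arbitrary,
$$
F(m)\ \ge\ F(m')-o(N), \tag{6}
$$
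uniformly in $c$.

To pass from means to typical networks, and to simple graphs, we prove a concentration property. *If a function $\psi$ of partial pairings changes by at most 1 when a pair is added, then in either ensemble $\psi(G)$ is whp within $o(N)$ of its mean over all pairings with counts $m$, uniformly in $\psi$.*

Choose a finite $K$ with $\sum_{j,k\in K}e_{jk}\ge1-\eta$, and drop from it any class that contributes nothing to this sum. Call an edge *inner* if both ends have class in $K$, and *outer* otherwise. For large $N$ there are at most $2\eta M$ outer edges, and we condition on them. The inner edges then form a uniform pairing with prescribed counts, with degrees bounded by a constant $d$ and with order $N$ stubs in each class of $K$. In the simple ensemble this pairing is further conditioned to be simple.

That last conditioning costs only a polynomial factor. Two given stubs are paired with probability $O(1/N)$, and two given disjoint pairs both occur with probability $O(1/N^2)$. The mean number of defects, meaning loops and pairs of parallel edges, is therefore bounded. So for some constant $n_0$ there are at most $n_0$ defects with probability at least $\frac12$.

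We can lower the number of defects by exchanging a stub of a defective edge with a stub of the same class at distance at least 4 in the inner graph. Such a stub exists for large $N$, and the exchange preserves the counts. At most $n_0$ exchanges produce a simple pairing, and each simple pairing arises in this way from at most $(2M)^{2n_0}$ pairings. Hence
$$
\Pr(\text{inner pairing is simple})\ \ge\ \tfrac12(2M)^{-2n_0}. \tag{7}
$$
Any event of exponentially small probability thus remains exponentially unlikely in the simple ensemble.

The inner pairing is the image of a fixed one under independent uniform permutations of the classes, and a transposition changes $\psi$ by at most 4. Exposing the permutations one entry at a time and applying Azuma's inequality gives
$$
\Pr\bigl(|\psi-\text{conditional mean}|>t\bigr)\le2\exp(-t^2/64M). \tag{8}
$$

For two different sets of outer edges, the inner pairings can be coupled by relabeling at most $4\eta M$ stubs within their classes. The two conditional means then differ by at most $8\eta M+4\eta M$, the second term coming from the outer edges themselves. Taking $t=\eta M$ in (8), we find that $\psi$ is whp within $13\eta M$ of its unconditioned mean in both ensembles. This proves concentration, and together with (6) it proves (I).

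For (II) we need the link between cycles and giant components. *For every $\eta>0$ there is an $\epsilon>0$ such that whp every subgraph of $G$ whose components have at most $\epsilon N$ vertices has $\nu\le\eta N$.* We call this property sparsity. Janson and Thomason [7] used a similar property for Erdős–Rényi and random regular graphs.

Condition on the outer edges as before. They add at most $2\eta M$ to any cycle rank, so after rescaling $\eta$ it is enough to treat the inner graph. An offending subgraph contains a forest, with trees of at most $\epsilon N$ vertices, and $s=\lceil\eta N\rceil$ further edges, each having both ends in one tree. Mark one stub of each forest edge and, with a different mark, one stub of each further edge. There are at most $3^{2M}$ markings.

Fix a marking and reveal the forest. Then reveal the partners of the other $s$ marked stubs in turn, first the class of the partner and then its identity. Given its class, the partner is uniform among the available stubs of that class, and at most $d\epsilon N$ of those lie in the required tree.

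Call a step *scarce* if fewer than $\eta N/(2|K|)$ stubs are available in the revealed class. Each step uses up one of them, so fewer than $s/2$ steps are scarce. Every other step succeeds with conditional probability at most $\pi=2|K|d\epsilon/\eta$. The product of $\mathbf 1[\text{success}]/\pi$ over those steps is a nonnegative supermartingale. For $\pi<1$, all $s$ steps therefore succeed with probability at most $\pi^{s/2}$. For small enough $\epsilon$ we have $3^{2M}\pi^{s/2}\le\exp(-N)$, and with (7) this proves sparsity in both ensembles.

Now take the cost in the last row of Table I. Sparsity, applied with $\eta/3$, gives whp
$$
f(G)\le D_{\epsilon N}(G)+\eta N/3 .
$$
In $G'$, carry out the optimal attack and then delete vertices lying on cycles until none remain. Each deletion lowers $\nu$, so at most $f(G')$ vertices are removed in all. The resulting forest can be cut into pieces of at most $L$ vertices with at most $N/(L+1)$ more deletions [7]: root each tree and repeatedly delete a lowest vertex whose subtree has more than $L$ vertices. Hence
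$$
D_L(G')\le f(G')+\eta N/3 .
$$
Combining these two bounds with (I) proves (II). The same argument works if the vertices have arbitrary removal costs in $[0,1]$.

We come now to the converse. Retain a fixed set containing a fraction $\phi_k$ of each class, up to rounding. In a random pairing, the partner of a class-$j$ stub has class $k$ with probability tending to $e_{jk}/q_j$ and is uniform within that class. This stays true after any bounded number of pairs has been revealed. The neighborhood of a random vertex or edge therefore converges to the usual branching process [1–3,5], in which an edge leaving class $j$ gives rise on average to
$$
B_{jk}=k\phi_k\,e_{jk}/q_j
$$
edges leaving class $k$.

Suppose $q_0=0$ and (1) fails. Then there is a vector $v$ with $|v_k|\le\frac14$ and $v^{T}(e-e')v<0$. Put
$$
x_k=1+v_k,\qquad y_j=\frac1{q_j}\sum_ke_{jk}x_k,\qquad \phi_k=\frac{\rho\,x_k}{k\,y_k}. \tag{9}
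$$
The rows of $e-e'$ sum to zero, so $x^Te'x>x^Tex$. We can thus choose $0<\rho<1$ with $\rho\,x^Te'x>x^Tex$.

All the $x_k$ and $y_k$ lie in $[\frac34,\frac54]$, so $\phi_k\le\frac56$ for $k\ge2$. If $q_1>0$, replacing $v$ by $-v$ if necessary ensures $x_1\le y_1$, and hence $\phi_1<1$. So (9) defines a legitimate removal rule.

For the pattern $e$ we have $\sum_kB_{jk}y_k=\rho y_j$. The mean size of generation $n$ is at most $\frac53\rho^n$, and the process dies out. For any $\eta$ and large enough $L$, all but $\eta N$ vertices and edges therefore lie, on average, in trees of at most $L$ vertices. Adding an edge changes the cycle rank by at most 1, and changes the number of vertices in components larger than $L$ by at most $2L$. By concentration, the cycle rank and the largest component of what remains of $G$ are whp $o(N)$.

For the pattern $e'$, the branching matrix is similar to the symmetric matrix $\sqrt{\omega_j}\,e'_{jk}\sqrt{\omega_k}$, with $\omega_k=k\phi_k/q_k$. Its Rayleigh quotient at the vector $x_k/\sqrt{\omega_k}$ is
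$$
\frac{x^Te'x}{\sum_kx_k^2/\omega_k}=\frac{\rho\,x^Te'x}{x^Tex}>1 .
$$
The quotient still exceeds 1 on some finite set of classes, so an irreducible block of that set has leading eigenvalue greater than 1. The process started from any class of this block survives with positive probability [14]. This remains true if each edge is independently set aside with a sufficiently small positive probability.

Consequently there is a $\beta>0$, independent of $L$, such that for large $N$ on average at least $\beta N$ of the edges set aside have both ends in components of more than $L$ vertices. Restore these edges one by one. At most $N/L$ of them merge two components, and each of the others raises $\nu$ by one. The mean cycle rank is thus at least $(\beta-1/L)N$. Taking $L$ large, concentration gives a cycle rank of order $N$ whp, and sparsity then gives a giant component. This proves (III).

Some restriction on leaves is needed in (III). If only degrees 1 and 2 occur, the cycle rank is $o(N)$ for every mixing pattern.

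One consequence of these results is that the perfectly assortative network is the most robust member of the whole model, against every attack of the form (2). This extends to optimal attacks the conclusion reached for hub removal in Ref. [5]. That network is a disjoint union of random regular graphs, apart from at most one unpaired stub per class, which does not affect the proof of (6). The decycling number is additive over disjoint pieces, so for every mixing pattern
$$
\lim_{L\to\infty}\ \limsup_{N\to\infty}\ \frac{\langle D_L(G)\rangle}{N}\ \le\ \sum_dp_d\,\theta_d . \tag{10}
$$
Here $\theta_d$ is the upper limit of the mean decycling fraction of the random $d$-regular graph. For instance $\theta_1=\theta_2=0$ and $\theta_3=\frac14$ [15].

The gain from assortativity can be arbitrarily large. Let a small fraction $\alpha$ of the vertices be hubs of one degree, holding more than half the stubs, and let the rest have degree 3. Removing the hubs leaves the neutral network subcritical. Dismantling the perfectly assortative one requires a fraction at least $(1-\alpha)/4$.

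The coefficient $r$ cannot replace condition (1). As an example, let the degrees be $d$, $d^2$ and $d^3$, each holding a third of the stubs. Join degree $d$ only to degree $d^2$, and degree $d^3$ only to itself. Then
$$
r=1-\frac{\langle(j-k)^2\rangle}{2\sigma^2}=1-O(d^{-2}).
$$
Yet removing the vertices of the two higher degrees, a fraction less than $2/d$, leaves no edges at all.

In the neutral network with the same degrees, any set of $\alpha N$ vertices holds a fraction at least $\alpha/3-o(1)$ of the stubs. It therefore spans at least $(\alpha^2/9-o(1))M$ edges on average. By (8), it spans fewer than $\alpha^2M/18$ edges with probability at most $\exp(-\gamma\alpha^4M)$, for an absolute constant $\gamma>0$.

Since $M\ge dN/2$, for large $d$ we can sum this bound over the at most $2^N$ sets. Whp every such set spans at least $2N$ edges, and by sparsity contains a giant component. Thus, as $d$ grows, a network with $r\to1$ is destroyed by removing a vanishing fraction of its vertices, while its neutral counterpart survives even optimal removal of almost all of them.

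The same order also accounts for the smaller giant component seen at high density in Ref. [1]. Taking $A=\emptyset$ as the only allowed attack, (I) says that the more assortative network has at least as many components, up to $o(N)$. A sharper statement is possible when all degrees are at least 3. Retain each vertex with probability $\phi$. The fraction of vertices outside finite clusters is [1,2]
$$
S=\phi\sum_jp_{j+1}\bigl(1-u_j^{j+1}\bigr),\qquad
u_j=1-\phi+\frac{\phi}{q_j}\sum_ke_{jk}u_k^k , \tag{11}
$$
where $u$ is the smallest nonnegative solution.

**(IV)** *Let all degrees be at least 3, and let $e\succeq e'$ with $h=e-e'\ne0$. If $\ell$ is the least class with $h_{\ell\ell}>0$, then as $\phi\to1$*
$$
S'-S=z\,h_{\ell\ell}\,(1-\phi)^{2\ell}\,[1+O(1-\phi)]\ >\ 0 .
$$

To see this, note that $h$ is positive semidefinite, so $\ell$ exists and the rows and columns of $h$ with index less than $\ell$ vanish. Put $\xi=1-\phi\le\frac18$. Iterating (11) from zero shows that all $u_j$ and $u'_j$ lie in $[\xi,\xi+4\xi^2]$. Their difference $w=u-u'$ satisfies
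$$
w_j=\frac{\phi}{q_j}\sum_kh_{jk}(u'_k)^k+\frac{\phi}{q_j}\sum_ke_{jk}\bigl[u_k^k-(u'_k)^k\bigr].
$$
The first term is at most $2(2\xi)^\ell$ in magnitude and vanishes for $j<\ell$. In the second, the bracket is at most $k(2\xi)^{k-1}|w_k|\le4\xi|w_k|$ in magnitude. We obtain in turn
$$
\sup_j|w_j|=O(\xi^\ell),\qquad
w_\ell=\frac{h_{\ell\ell}}{q_\ell}\,\xi^\ell+O(\xi^{\ell+1}),\qquad
\max_{j<\ell}|w_j|=O(\xi^{2\ell-1}).
$$
By the mean value theorem, $S'-S=\phi z\sum_jq_j\tilde u_j^{\,j}w_j$ with $\tilde u_j$ between $u_j$ and $u'_j$. The term $j=\ell$ gives the stated expression. Since $j\ge2$ throughout, all the other terms together are $O(\xi^{2\ell+1})$, which proves (IV).

For such networks, then, whenever greater assortativity strictly lowers the percolation threshold, the two percolation curves must cross. In particular, (I) would be false if the cycle rank were replaced by the size of the giant component.

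In summary, we have shown that assortative mixing, understood in the sense of (1), never lowers the dismantling threshold of a random network or the number of independent cycles that survive an optimal attack, to leading order in $N$. This holds for every degree distribution of finite mean, and without leaves no weaker condition guarantees robustness under all attacks. The proofs of (I) and (II) use only the fact that vertices in one class share a degree, so they apply equally when the classes are subdivided by community or any other label. Our argument compares dismantling thresholds without calculating them, and it does not rank patterns that are incomparable under (1). Finding the exact condition for networks with leaves, and identifying the least robust mixing pattern for given degrees, are natural next problems.

---

[1] M. E. J. Newman, Assortative mixing in networks, Phys. Rev. Lett. **89**, 208701 (2002).

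[2] A. Vázquez and Y. Moreno, Resilience to damage of graphs with degree correlations, Phys. Rev. E **67**, 015101 (2003).

[3] A. V. Goltsev, S. N. Dorogovtsev, and J. F. F. Mendes, Percolation on correlated networks, Phys. Rev. E **78**, 051105 (2008).

[4] C. M. Schneider, A. A. Moreira, J. S. Andrade, S. Havlin, and H. J. Herrmann, Mitigation of malicious attacks on networks, Proc. Natl. Acad. Sci. USA **108**, 3838 (2011).

[5] T. Tanizawa, S. Havlin, and H. E. Stanley, Robustness of onion-like correlated networks against targeted attacks, Phys. Rev. E **85**, 046109 (2012).

[6] L. D. Valdez and C. E. La Rocca, Nonmonotonic percolation threshold in correlated networks and hypergraphs, arXiv:2604.14065 (2026).

[7] S. Janson and A. Thomason, Dismantling sparse random graphs, Combin. Probab. Comput. **17**, 259 (2008).

[8] F. Morone and H. A. Makse, Influence maximization in complex networks through optimal percolation, Nature **524**, 65 (2015).

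[9] A. Braunstein, L. Dall'Asta, G. Semerjian, and L. Zdeborová, Network dismantling, Proc. Natl. Acad. Sci. USA **113**, 12368 (2016).

[10] F. Guerra and F. L. Toninelli, The thermodynamic limit in mean field spin glass models, Commun. Math. Phys. **230**, 71 (2002).

[11] M. Bayati, D. Gamarnik, and P. Tetali, Combinatorial approach to the interpolation method and scaling limits in sparse random graphs, Ann. Probab. **41**, 4080 (2013).

[12] J. Salez, The interpolation method for random graphs with prescribed degrees, Combin. Probab. Comput. **25**, 436 (2016).

[13] L. Tierney, A note on Metropolis–Hastings kernels for general state spaces, Ann. Appl. Probab. **8**, 1 (1998).

[14] K. B. Athreya and P. E. Ney, *Branching Processes* (Springer, Berlin, 1972), Chap. V.

[15] S. Bau, N. C. Wormald, and S. Zhou, Decycling numbers of random regular graphs, Random Struct. Alg. **21**, 397 (2002).
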